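\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\UT}{\mathrm{UT}}

\begin{document}
\title{A short proof of Marberg's theorem on characters of algebra groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

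\begin{abstract}
Marberg \cite{M} refined the supercharacters of an algebra group to a family of orthogonal characters $\xi_\lambda$. He gave a formula for them and proved that their irreducible constituents span the corresponding polynomial Kirillov functions. We give a short proof of this theorem which uses only linear algebra and elementary character theory. The theorem of Otto \cite{O}, on which the original argument depends, becomes a corollary. We also revisit Marberg's application to the unitriangular group $\UT_n(q)$. The validity of Kirillov's formula for $n\le 12$ still rests on a computation of Evseev \cite{E}, but its failure for $n\geq 13$ and all $q$ follows from one matrix identity which can be checked by hand.
\end{abstract}

\section{Introduction}

Let $G=1+\fn$ be the \emph{algebra group} of a finite-dimensional nilpotent associative $\FF_q$-algebra $\fn$, and fix a nontrivial character $\theta$ of the additive group of $\FF_q$. Every $\lambda$ in the dual space $\fn^*$ gives a function $\theta_\lambda(1+X)=\theta(\lambda(X))$ on $G$. The normalized sum of these functions over the coadjoint orbit of $\lambda$ is the \emph{Kirillov function} $\psi_\lambda$. One may also identify $\fn$ with $G$ through any polynomial map
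\begin{equation}\label{poly}
\F(X)=1+X+\sum_{k\ge2}a_kX^k,\qquad a_k\in\FF_q,
\end{equation}
such as the truncated exponential, and this yields the \emph{polynomial Kirillov functions} $\psi^\F_\lambda$. In small characteristic these functions need not be characters, and one would like to know which irreducible characters they involve.

A first answer is due to Otto \cite{O}, who proved that $\psi_\lambda$ involves only constituents of the supercharacter $\chi_\lambda$ of Diaconis and Isaacs \cite{DI}. Building on work of Andr\'e and Nicol\'as \cite{AN}, Marberg \cite{M} found a finer answer. By repeatedly taking left kernels of the form $(X,Y)\mapsto\lambda(XY)$, he attached to $\lambda$ two subgroups $\widehat L_\lambda\subset\widehat S_\lambda$ of $G$, a union of coadjoint orbits $\Xi_\lambda\subset\fn^*$, and a constituent $\xi_\lambda=\Ind_{\widehat L_\lambda}^G(\theta_\lambda)$ of $\chi_\lambda$. We recall the definitions in Section \ref{main}. His main results \cite[Theorems 3.3 and 4.2, Corollary 3.2]{M} may be summarized as follows.

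\begin{theorem*}
The distinct characters $\xi_\lambda$ are orthogonal, their irreducible constituents partition $\Irr(G)$, and
\[
\xi_\lambda=\frac{|\widehat S_\lambda|}{|G|}\sum_{\nu\in\Xi_\lambda}\theta_\nu .
\]
For every $\F$ as in (\ref{poly}), the function $\psi_\lambda^\F$ lies in the complex span of the irreducible constituents of $\xi_\lambda$. There are as many of these constituents as there are coadjoint orbits in $\Xi_\lambda$.
\end{theorem*}

The proof in \cite{M}, which is the only one we know of, first descends from $G$ to $\widehat S_\lambda$. This step uses the theory of supercharacters, the theorems of Andr\'e and Nicol\'as on inducing irreducible characters and Kirillov functions, and Otto's theorem. The formula for $\xi_\lambda$ is then obtained by inducing back to $G$. Treating a general $\F$ takes a further lemma on linear characters and a second pass through Otto's proof.

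Our proof uses none of these results. We show directly that the affine spaces consisting of all extensions of $\lambda$ from $\widehat L_\lambda-1$ to $\fn$ partition $\fn^*$, and that $G$ permutes them with stabilizers $\widehat S_\lambda$. The formula for $\xi_\lambda$ is then just the definition of an induced character. We also show that all extensions of $\lambda$ from $\widehat S_\lambda-1$ are conjugate. It follows that $\psi^\F_\lambda$ is induced from a function which transforms by $\theta_\lambda$ under $\widehat L_\lambda$, and this settles the remaining assertions for all $\F$ at once. The full statements are Theorems \ref{structure} and \ref{span}.

The objects studied here and the statements about them are Marberg's. Iterating a left orthogonal complement is an instance of the sequences introduced by Wong \cite{W} for matrix pencils. The condition that all extensions of a functional be conjugate, and its use in computing induced characters, come from the orbit method for Lie groups, where the condition bears the name of Pukanszky \cite{P}. For algebra groups it occurs in Panov's theory of polarizations, which is recalled in \cite[Section 2]{NW}.

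As an application, Marberg deduced the following from a computer calculation of Evseev \cite{E}.

\begin{theorem*}
The Kirillov functions of $\UT_n(q)$ are exactly its irreducible characters if and only if $n\le12$.
\end{theorem*}

We discuss this in Section \ref{uni}, which is independent of Section \ref{main}. For $n\le 12$ we give a self-contained deduction from Evseev's calculation, but we do not replace that calculation. For $n\geq13$ we need neither a computer nor the construction of characters in \cite{M2}.

\section{Preliminaries}

This section fixes notation and records one formula for induced functions.

\subsection{Conventions and notation}

For complex functions on a finite group $G$ we put $\langle f,f'\rangle_G=|G|^{-1}\sum_{x\in G}f(x)\overline{f'(x)}$. We write $\Irr(G,\xi)$ for the set of irreducible constituents of a character $\xi$. Suppose $f$ is any function defined on a subgroup $H$, and let $f^\circ$ be equal to $f$ on $H$ and to zero elsewhere. We set
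\[
\Ind_H^G(f)(x)=\frac1{|H|}\sum_{g\in G}f^\circ(gxg^{-1}).
\]
Frobenius reciprocity $\langle\chi,\Ind_H^G(f)\rangle_G=\langle\chi,f\rangle_H$ is immediate from this formula for every class function $\chi$ of $G$, whether or not $f$ is a class function.

From now on $G=1+\fn$. The coadjoint action is $\lambda^g(X)=\lambda(gXg^{-1})$, and $\lambda^G$ denotes the orbit of $\lambda$. Since $\lambda^g(Zg)=\lambda(gZ)$, an element $g=1+X$ fixes $\lambda$ exactly when $X$ lies in the radical of the alternating form $\lambda([X,Z])=\lambda(XZ-ZX)$. For a subspace $V\subset\fn$, let $\Ann(V)\subset\fn^*$ be its annihilator. Thus $\lambda+\Ann(V)$ is the set of functionals which agree with $\lambda$ on $V$.

\subsection{Kirillov functions}

Fix $\F$ as in (\ref{poly}). The series $x+\sum a_kx^k$ has a compositional inverse and $\fn$ is nilpotent, so $\F:\fn\to G$ has an inverse of the form
\[
\Phi(1+X)=X+\sum_{k\ge2}b_kX^k,\qquad b_k\in\FF_q.
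\]
This map commutes with conjugation and carries $1+\fh$ onto $\fh$ for every subalgebra $\fh$. Define
\[
\theta^\F_\lambda=\theta\circ\lambda\circ\Phi
\qquad\text{and}\qquad
\psi_\lambda^\F=|\lambda^G|^{-1/2}\sum_{\nu\in\lambda^G}\theta^\F_\nu ,
\]
omitting the superscript when $\F(X)=1+X$. The functions $\theta\circ\nu$ are the irreducible characters of the additive group $\fn$, so the $\theta_\nu^\F$ form an orthonormal basis of the functions on $G$. Conjugation permutes this basis, since $\theta_\nu^\F(gxg^{-1})=\theta^\F_{\nu^g}(x)$. Hence the distinct $\psi_\lambda^\F$ form an orthonormal basis of the class functions. Note also that $\theta_\lambda$ is a linear character of $1+\fh$ whenever $\fh$ is a subalgebra with $\lambda(\fh^2)=0$.

\begin{observation}\label{ind}
If $\fh\subset\fn$ is a subalgebra and $H=1+\fh$, then
\begin{equation}\label{indeq}
\Ind_H^G(\theta_\lambda^\F)=\frac1{|G|}\sum_{g\in G}\ \sum_{\nu\in\lambda+\Ann(\fh)}\theta^\F_{\nu^g}.
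\end{equation}
In particular, if $\lambda+\Ann(\fh)\subset\lambda^G$, then $\Ind_H^G(\theta_\lambda^\F)$ is a positive multiple of $\psi_\lambda^\F$.
\end{observation}

\begin{proof}
The sum of $\theta_\nu^\F$ over $\nu\in\lambda+\Ann(\fh)$ equals $|G:H|\,\theta_\lambda^\F$ on $H$ and vanishes off $H$. Substitute this in the definition of $\Ind_H^G$.
\end{proof}

\section{The iterative construction}\label{main}

We first study Marberg's subalgebras by linear algebra alone, and then read off the theorem.

\subsection{A partition of the dual space}

Fix $\lambda\in\fn^*$. For a subspace $V\subset\fn$ let $V^\perp=\{X\in\fn:\lambda(XV)=0\}$. The functionals $X\mapsto\lambda(XY)$ with $Y\in V$ form a subspace of $\fn^*$ with common kernel $V^\perp$, so this subspace is $\Ann(V^\perp)$. In other words,
\begin{equation}\label{dual}
\lambda+\Ann(V^\perp)=\{X\mapsto\lambda(Xh)\ :\ h\in1+V\}.
\end{equation}
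Define the \emph{chain} of $\lambda$ by
\[
\fl^0=0,\qquad \fs^i=(\fl^i)^\perp,\qquad \fl^{i+1}=(\fs^i)^\perp\qquad(i\geq 0).
\]
Applying $\perp$ to $\fl^1\subset\fs^0=\fn$ gives $\fl^1\subset\fs^1$. The operation $V\mapsto V^{\perp\perp}$ preserves inclusions and raises superscripts by one, so for all $i$ we have
\[
\fl^i\subset\fl^{i+1}\subset\fs^{i+1}\subset\fs^i .
\]
In \cite{M} the spaces $\fl^{i+1}$ and $\fs^{i+1}$ are defined by the same equations, but inside $\fs^i$. These inclusions show that the two definitions agree.

If $\fs^i$ is a subalgebra, then associativity gives in turn
\[
\fl^{i+1}\fs^i\subset(\fs^i)^\perp=\fl^{i+1},\qquad
\fs^{i+1}\fl^{i+1}\subset(\fs^i)^\perp=\fl^{i+1},\qquad
\fs^{i+1}\fs^{i+1}\subset(\fl^{i+1})^\perp=\fs^{i+1}.
\]
By induction these inclusions hold for all $i$. Let $\fl$ and $\fs$ be the eventual values of $\fl^i$ and $\fs^i$. Then every term of the chain is a subalgebra stable under right multiplication by $\fs$, and
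\begin{equation}\label{ideal}
\fl=\fs^\perp\text{ is a two-sided ideal of }\fs,\qquad \lambda(\fl\fs)=\lambda(\fs\fl)=0.
\end{equation}
Marberg's subgroups are $\widehat L_\lambda=1+\fl$ and $\widehat S_\lambda=1+\fs$, which we abbreviate to $L$ and $S$. Set
\[
\xi_\lambda=\Ind_L^G(\theta_\lambda),\qquad P_\lambda=\lambda+\Ann(\fl),\qquad \Xi_\lambda=\bigcup_{g\in G}(P_\lambda)^g.
\]
The function $\xi_\lambda$ is a character because $\lambda(\fl^2)=0$. By (\ref{dual}), the elements of $P_\lambda$ are the functionals $X\mapsto\lambda(Xh)$ with $h\in S$, so $\Xi_\lambda$ is the set of the same name in \cite{M}.

\begin{lemma}\label{key}
Let $\lambda\in\fn^*$.
\begin{enumerate}
\item[(a)] If $\nu\in P_\lambda$, then $P_\nu=P_\lambda$.
\item[(b)] An element $g\in G$ satisfies $\lambda^g\in P_\lambda$ if and only if $g\in S$.
\item[(c)] We have $\lambda+\Ann(\fs)\subset\lambda^G$.
\end{enumerate}
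\end{lemma}

\begin{proof}
(a) Write $\nu(X)=\lambda(Xh)$ with $h\in S$. Each term $V$ of the chain of $\lambda$ satisfies $Vh=V$, so $V^\perp$ is the same for $\nu$ as for $\lambda$. Thus $\nu$ and $\lambda$ have the same chain, and $P_\nu=\nu+\Ann(\fl)=P_\lambda$.

(b) If $g\in S$, then $\lambda^g$ agrees with $\lambda$ on $\fl$ by (\ref{ideal}). Conversely, let $g=1+X$ satisfy $\lambda^g\in P_\lambda$, and suppose that $X\in\fs^i$, as is true for $i=0$. For $Y\in\fl^{i+1}$ we have $Yg\in\fl^{i+1}\subset\fl$ and $\lambda(YX)=0$, so
\[
\lambda(gY)=\lambda^g(Yg)=\lambda(Yg)=\lambda(Y).
\]
Hence $\lambda(XY)=0$, which shows that $X\in\fs^{i+1}$. By induction $X\in\fs$.

(c) We show that $\lambda+\Ann(\fs^i)\subset\lambda^G$ for all $i$, the case $i=0$ being trivial. Let $\nu\in\lambda+\Ann(\fs^{i+1})$. By (\ref{dual}) there is $h\in1+\fl^{i+1}$ with $\nu(X)=\lambda(Xh)$ for all $X$. Then $\nu^h(X)=\lambda(hX)$, and this equals $\lambda(X)$ when $X\in\fs^i$. By induction $\nu^h$ lies in $\lambda^G$, and hence so does $\nu$.
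\end{proof}

\subsection{From the sets $P_\lambda$ to the characters $\xi_\lambda$}

We can now prove the main theorem, which we state in two parts.

\begin{theorem}[Marberg \cite{M}]\label{structure}
The sets $\Xi_\lambda$ partition $\fn^*$, and the following hold for $\lambda,\lambda'\in\fn^*$.
\begin{enumerate}
\item[(1)] $\displaystyle\xi_\lambda=\frac{|S|}{|G|}\sum_{\nu\in\Xi_\lambda}\theta_\nu$ and $\displaystyle|\Xi_\lambda|=\frac{|G|^2}{|L||S|}$.
\item[(2)] If $\lambda'\in\Xi_\lambda$, then $\xi_{\lambda'}=\xi_\lambda$ and $\langle\xi_\lambda,\xi_{\lambda'}\rangle_G=|S:L|$. Otherwise $\langle\xi_\lambda,\xi_{\lambda'}\rangle_G=0$.
\item[(3)] The regular character of $G$ is $\sum_\nu|G:\widehat S_\nu|\,\xi_\nu$, with one $\nu$ taken from each set of the partition. Thus each irreducible character occurs in exactly one of the distinct characters $\xi_\nu$.
\end{enumerate}
\end{theorem}

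\begin{proof}
By Lemma \ref{key}(a) the sets $P_\nu$ partition $\fn^*$. Conjugation is an automorphism of $\fn$, so $(P_\nu)^g=P_{\nu^g}$. Thus $G$ permutes these sets, and the unions $\Xi_\nu$ over the orbits of this action also partition $\fn^*$. By Lemma \ref{key}(b) the stabilizer of $P_\lambda$ is $S$. Therefore the sets $(P_\lambda)^g$ for $g\in G$, each of size $|G:L|$, cover every point of $\Xi_\lambda$ exactly $|S|$ times. Together with (\ref{indeq}), this gives (1). Part (2) follows because the $\theta_\nu$ are orthonormal, and (3) because $\sum_{\nu\in\fn^*}\theta_\nu$ is the regular character.
\end{proof}

\begin{theorem}[Marberg \cite{M}]\label{span}
Let $\lambda\in\fn^*$ and let $\F$ be as in (\ref{poly}). The distinct functions $\psi_\nu^\F$ with $\nu\in\Xi_\lambda$ form an orthonormal basis of the complex span of $\Irr(G,\xi_\lambda)$. In particular:
\begin{enumerate}
\item[(1)] $\psi^\F_\lambda$ is a linear combination of the irreducible constituents of $\xi_\lambda$.
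\item[(2)] $|\Irr(G,\xi_\lambda)|$ is the number of coadjoint orbits in $\Xi_\lambda$.
\item[(3)] $\xi_\lambda$ is irreducible if and only if $L=S$, and in that case $\xi_\lambda=\psi_\lambda^\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (1). Let $y=1+Y\in L$ and $x=1+X\in S$. Expanding the powers of $X+Y+YX$, we see that $\Phi(yx)-\Phi(x)-Y$ is a linear combination of words in $X$ and $Y$ which have length at least two and contain $Y$. By (\ref{ideal}), $\lambda$ vanishes on all such words. Hence
\begin{equation}\label{equiv}
\theta_\lambda^\F(yx)=\theta_\lambda(y)\,\theta^\F_\lambda(x)\qquad\text{for }y\in L,\ x\in S.
\end{equation}
Suppose $\chi\in\Irr(G)$ is not a constituent of $\xi_\lambda$, and let $\rho$ afford $\chi$. The operator $\sum_{y\in L}\overline{\theta_\lambda(y)}\rho(y)$ is $|L|$ times the projection onto the $\theta_\lambda$-eigenspace of $L$, so it is zero by reciprocity. Multiplying it by $\overline{\theta_\lambda^\F(x)}\rho(x)$, taking traces and using (\ref{equiv}), we get
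\[
\sum_{y\in L}\chi(yx)\,\overline{\theta_\lambda^\F(yx)}=0\qquad\text{for all }x\in S.
\]
Therefore $\langle\chi,\Ind_S^G(\theta_\lambda^\F)\rangle_G=\langle\chi,\theta_\lambda^\F\rangle_S=0$. But $\Ind_S^G(\theta^\F_\lambda)$ is a positive multiple of $\psi_\lambda^\F$, by Lemma \ref{key}(c) and Observation \ref{ind}. This proves (1).

By Theorem \ref{structure}, the space of class functions is the orthogonal direct sum of the spans of the distinct sets $\Irr(G,\xi_\lambda)$. By (1), the basis vector $\psi_\nu^\F$ lies in the summand for which $\nu\in\Xi_\lambda$. The basis vectors lying in a given summand must then span it, which proves the first assertion and (2). Finally, $\langle\xi_\lambda,\xi_\lambda\rangle_G=|S:L|$. When this number is $1$, the functions $\xi_\lambda$ and $\psi_\lambda^\F$ are proportional unit vectors which are positive at the identity, so they are equal.
\end{proof}

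This completes the proof of the main theorem. The reduction to $S$, which is the starting point of the argument in \cite{M}, can now be recovered from it.

\begin{corollary}\label{reduce}
Let $\mu$ be the restriction of $\lambda$ to $\fs$. Induction is a bijection $\Irr(S,\xi_\mu)\to\Irr(G,\xi_\lambda)$, and $\Ind_S^G(\psi^\F_\mu)=\psi^\F_\lambda$. Consequently $\psi_\lambda^\F\in\Irr(G)$ if and only if $\psi_\mu^\F\in\Irr(S)$.
\end{corollary}

\begin{proof}
By (\ref{ideal}) the chain of $\mu$ stabilizes at $\fl$ and $\fs$. Hence $\xi_\lambda=\Ind_S^G(\xi_\mu)$, and $\xi_\lambda$ and $\xi_\mu$ have the same norm by Theorem \ref{structure}(2). Writing $\xi_\mu=\sum m_i\varphi_i$ with $m_i>0$ and distinct $\varphi_i\in\Irr(S)$, we obtain
\[
\sum_{i,j}m_im_j\langle\Ind_S^G(\varphi_i),\Ind_S^G(\varphi_j)\rangle_G=\sum_i m_i^2 .
\]
This forces the characters $\Ind_S^G(\varphi_i)$ to be irreducible and distinct. So induction is an isometry on the span of the $\varphi_i$, which contains $\psi_\mu^\F$. The unit vector $\Ind_S^G(\psi_\mu^\F)=|\mu^S|^{1/2}\,\Ind_S^G(\theta_\lambda^\F)$ is a positive multiple of $\psi_\lambda^\F$, and hence equals it.
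\end{proof}

\begin{remarks}
\begin{enumerate}
\item[]
\item[(i)] The supercharacter $\chi_\lambda$ is $\Ind_{1+\fl^1}^G(\theta_\lambda)$. It contains $\xi_\lambda$ because $\fl^1\subset\fl$, so Theorem \ref{span}(1) implies Otto's theorem \cite[Theorem 2.5]{O}.
\item[(ii)] The isometry above gives $\langle\xi_\lambda,\psi_\lambda\rangle_G=\langle\xi_\mu,\psi_\mu\rangle_S=|\mu^S|^{1/2}$. This is a power of $q$, since an alternating form has even rank. The same holds for every element of $\Xi_\lambda$ in place of $\lambda$, so $\xi_\lambda$ is a nonnegative integer combination of Kirillov functions.
\end{enumerate}
\end{remarks}

\section{Well-induced characters and unitriangular groups}\label{uni}

We turn to the application to the group $\UT_n(q)=1+\fn$, where $\fn$ is the algebra of strictly upper triangular $n\times n$ matrices over $\FF_q$. The first subsection applies to any algebra group.

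\subsection{Well-induced characters}

A character of $G$ is \emph{well-induced} if, for some subalgebra $\fh$, it is induced from a linear character of $H=1+\fh$ which is trivial on $1+\fh^2$. The quotient $H/(1+\fh^2)$ is the additive group of $\fh/\fh^2$, so such a linear character is the restriction of some $\theta_\lambda$ with $\lambda(\fh^2)=0$. The next result is contained in \cite[Proposition 4.1]{M}, where it is derived from \cite{AN}. It can be proved directly in the manner of Lemma \ref{key}(c).

\begin{proposition}\label{well}
If $\lambda(\fh^2)=0$ and $\Ind_H^G(\theta_\lambda)$ is irreducible, then $\Ind_H^G(\theta_\lambda)=\psi_\lambda$.
\end{proposition}

\begin{proof}
Both sides have norm one, so by Observation \ref{ind} it suffices to show that $\lambda+\Ann(\fh)\subset\lambda^G$. The subalgebras $\fh_k=\fh+\fn^k$ descend from $\fh_1=\fn$ to $\fh$ and satisfy $\fh_k^2\subset\fh_{k+1}$. We show by induction that $\lambda+\Ann(\fh_k)\subset\lambda^G$.

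If $X$ is in the radical of the form $\lambda([\cdot,\cdot])$ on $\fh_k$, then $g=1+X$ satisfies $\theta_\lambda(gyg^{-1})=\theta_\lambda(y)$ for all $y\in H$. Mackey's irreducibility criterion then gives $X\in\fh$. So any $\varphi\in\Ann(\fh_{k+1})$ vanishes on this radical, and therefore agrees on $\fh_k$ with $\lambda([Y,\cdot])$ for some $Y\in\fh_k$. Putting $h=1+Y$, we have
\[
\lambda^h(Z)=\lambda(Z)+\lambda([Y,Zh^{-1}])=\lambda(Z)+\varphi(Zh^{-1})=(\lambda+\varphi)(Z)\qquad\text{for }Z\in\fh_k.
\]
Since $h$ normalizes $\fh_k$, it follows that $(\lambda+\varphi)^{h^{-1}}\in\lambda+\Ann(\fh_k)\subset\lambda^G$, as required.
\end{proof}

\subsection{Unitriangular groups}

Isaacs and Karagueuzian \cite{IK} showed that Kirillov's formula fails for $\UT_{13}(2)$ by finding an element which is not conjugate to its inverse. We follow their strategy, in a form valid over every field. The matrix below is not claimed to be essentially different from theirs. The leading terms of the functional which certifies it are taken from \cite[Example 3.1]{M}; see also \cite{M2}. We write $e_{j,k}$ for the matrix units.

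\begin{lemma}\label{thirteen}
If $n\geq13$ and
\begin{align*}
X={}&e_{1,2}+e_{2,3}+e_{3,4}+e_{2,5}+e_{5,6}+e_{6,7}+e_{4,8}+e_{7,8}+e_{8,9}\\
&+e_{6,10}+e_{7,10}+e_{10,11}+e_{11,12}+e_{12,13},
\end{align*}
then $1-X$ and $(1+X)^{-1}$ are not conjugate in $\UT_n(q)$.
\end{lemma}

\begin{proof}
If $g=1+Y$ conjugates $1-X$ to $(1+X)^{-1}$, then $(1+X)g(1-X)=g$, that is, $XY-YX-XYX=X^2$. It is therefore enough to find $\lambda\in\fn^*$ with
\begin{equation}\label{cert}
\lambda(X^2)=1\qquad\text{and}\qquad\lambda(XY-YX-XYX)=0\quad\text{for all }Y\in\fn.
\end{equation}
Let $v_1,\dots,v_n$ be the standard basis of $\FF_q^n$, and write $(w)_k$ for the $k$th coordinate of a vector $w$. Define $\lambda(Z)=\sum_j(Zw_j)_j$, where the vectors $w_j$ are given in the table below and $w_j=0$ for $j>10$. Put $u_j=\sum_iX_{ij}w_i$, so that also $u_j=0$ for $j>10$. Then
\[
\lambda(Xe_{j,k})=(u_j)_k,\quad\lambda(e_{j,k}X)=(Xw_j)_k,\quad\lambda(Xe_{j,k}X)=(Xu_j)_k,\quad\lambda(X^2)=\sum_j(Xu_j)_j .
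\]
Each $u_j$ is a sum of at most two vectors $w_i$, so $Xu_j$ can be read from the third column.
{\small
\[
\begin{array}{r|l|l|l|l|r}
j&w_j&Xw_j&u_j&u_j-Xw_j-Xu_j&(Xu_j)_j\\ \hline
1&v_5-v_3&0&0&0&0\\
2&v_6-v_4&v_5-v_3&w_1&0&0\\
3&v_{10}-v_8-v_6&v_6-v_5-v_4&w_2&v_3&-1\\
4&v_{11}-v_9-2v_7+v_6&v_{10}-v_8-2v_6+v_5&w_3&v_4&-1\\
5&v_7&v_6&w_2&-v_5-v_4+v_3&1\\
6&v_8&v_7+v_4&w_5&-v_6-v_4&1\\
7&v_9&v_8&w_6&-v_7-v_4&1\\
8&v_{12}-v_{11}&v_{11}-v_{10}&w_4+w_7&-2v_7+3v_6-v_5&0\\
9&v_{13}-2v_{12}+v_{11}&v_{12}-2v_{11}+v_{10}&w_8&0&0\\
10&0&0&w_6+w_7&v_9-v_7-v_4&0
\end{array}
\]}%
In row $j$, the fifth column involves no $v_k$ with $k>j$, and the last column sums to $1$. This proves (\ref{cert}).
\end{proof}

\begin{theorem}[Marberg \cite{M,M2}, after Evseev \cite{E}]
For every prime power $q$, we have $\Irr(\UT_n(q))=\{\psi_\lambda:\lambda\in\fn^*\}$ if and only if $n\leq12$.
\end{theorem}

\begin{proof}
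Evseev's computer-assisted result \cite[Theorem 1.4]{E} states that for $n\le12$ and all $q$, every irreducible character of $\UT_n(q)$ is well-induced. Each is then a Kirillov function by Proposition \ref{well}. The two sets coincide because both are bases of the class functions.

Conversely, suppose every irreducible character $\chi$ is a Kirillov function. Then
\[
\chi\bigl((1+X)^{-1}\bigr)=\overline{\chi(1+X)}=\chi(1-X)\qquad\text{for all }\chi\text{ and all }X\in\fn.
\]
Hence $(1+X)^{-1}$ is always conjugate to $1-X$, and Lemma \ref{thirteen} shows that $n\le12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} C. A. M. Andr\'e; A. Nicol\'as, ``Supercharacters of the adjoint group of a finite radical ring,'' \emph{J. Group Theory} \textbf{11} (2008), 709--746.

\bibitem{DI} P. Diaconis; I. M. Isaacs, ``Supercharacters and superclasses for algebra groups,'' \emph{Trans. Amer. Math. Soc.} \textbf{360} (2008), 2359--2392.

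\bibitem{E} A. Evseev, ``Reduction for characters of finite algebra groups,'' \emph{J. Algebra} \textbf{325} (2011), 321--351.

\bibitem{IK} I. M. Isaacs; D. Karagueuzian, ``Conjugacy in groups of upper triangular matrices,'' \emph{J. Algebra} \textbf{202} (1998), 704--711; erratum, \textbf{208} (1998), 722.

\bibitem{M} E. Marberg, ``Iterative character constructions for algebra groups,'' {\tt arXiv:1012.2191} (2010).

\bibitem{M2} E. Marberg, ``Exotic characters of unitriangular matrix groups,'' \emph{J. Pure Appl. Algebra} \textbf{216} (2012), 239--254.

\bibitem{NW} C. Nien; C. Wu, ``Associated representations of finite pattern groups,'' preprint, {\tt arXiv:2601.11278} (2026).

\bibitem{O} B. Otto, ``Constituents of supercharacters and Kirillov functions,'' \emph{Arch. Math.} \textbf{94} (2010), 319--326.

\bibitem{P} L. Pukanszky, ``On the theory of exponential groups,'' \emph{Trans. Amer. Math. Soc.} \textbf{126} (1967), 487--507.

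\bibitem{W} K.-T. Wong, ``The eigenvalue problem $\lambda Tx+Sx$,'' \emph{J. Differential Equations} \textbf{16} (1974), 270--280.

\end{thebibliography}
\end{document}
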